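# The Turaev complexity of every compact orientable 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Silver and Williams proved that the Turaev complexity function of an irreducible link exterior in a rational homology sphere equals the Thurston norm. We determine this function for every compact orientable 3-manifold and every cohomology class. It is the minimum, over embedded dual surfaces $S$, of $\chi_-(S)$ plus the number of closed components of positive genus. The proof does not use virtual fibering or geometrization. We also prove their conjecture that the Turaev complexity of any 2-complex is realized by a group presentation.

## 1. Introduction

Throughout, $N$ is a compact, connected, oriented 3-manifold. It may be reducible, and its boundary is arbitrary. For a compact surface or finite graph $Z$ with components $Z_i$, put $\chi_-(Z)=\sum_i\max\{-\chi(Z_i),0\}$.

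The *Thurston norm* $x_N(\phi)$ of $\phi\in H^1(N;\mathbb Z)$ is the minimum of $\chi_-(S)$ over properly embedded oriented surfaces dual to $\phi$ [Th]. For a finite 2-complex $Y$ with empty boundary, the *Turaev norm* $t_Y(\phi)$ is the minimum of $\chi_-(\Gamma)$ over cooriented bicollared graphs $\Gamma\subset Y$ dual to $\phi$ [Tu].

Friedl, Silver and Williams [FSW] define the *Turaev complexity* $\bar t_X(\phi)$ as the minimum of $t_Y(\phi\circ f)$ over all such $Y$ and all isomorphisms $f\colon\pi_1Y\to\pi_1X$. They set $\bar t_N=\bar t_{N^{(2)}}$. All these functions extend to rational classes by homogeneity, so we consider only integral classes.

### Previously known results

The following are proved in [FSW].

* If $N$ is an irreducible link exterior in a rational homology sphere, then $\bar t_N=x_N$ (Theorem 1.2).
* If $N\ne S^1\times S^2$ is closed and $\phi$ is primitive and fibered, then $\bar t_N(\phi)=x_N(\phi)+1$ (Theorem 4.1).
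* If $\phi$ has a norm-minimizing surface with $r$ closed components, then $\bar t_N(\phi)\le x_N(\phi)+r$ (Proposition 2.1).

Their proof of $\bar t_N\ge x_N$ applies more generally to aspherical manifolds with empty or toroidal boundary. It rests on the work of Agol, Wise, Przytycki–Wise and Liu.

There are related results on splittings. The edge group of an HNN splitting of the group of a genus $g$ knot has rank at least $2g$ [FSW2]. Suppose $N$ is irreducible, with infinite fundamental group and empty or toroidal boundary, and $\phi$ is primitive. Then $x_N(\phi)$ is the least first $L^2$-Betti number of a finitely generated edge group in an HNN splitting dual to $\phi$; see Friedl–Lück [FL] and Jaikin-Zapirain–Kudlinska–Sánchez-Peralta [JKS, Corollary 1.5]. These results detect $x_N$, but not the difference $\bar t_N-x_N$. To my knowledge, no general formula for $\bar t_N$ was known.

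### New results

For a compact orientable surface $S$ with components $S_i$, define
$$c(S)=\sum_i\max\{b_1(S_i)-1,0\}=\chi_-(S)+\#\{\text{closed components of positive genus}\}.$$

**Theorem A.** *For every compact, connected, oriented 3-manifold $N$ and every $\phi\in H^1(N;\mathbb Z)$,*
$$\bar t_N(\phi)=\min\{c(S): S\subset N\text{ is a properly embedded oriented surface dual to }\phi\}.$$

In particular, we can say exactly when the conclusion of the main theorem of [FSW] holds.

**Corollary 1.**

1. *We always have $\bar t_N(\phi)\ge x_N(\phi)$. Equality holds if and only if $\phi$ has a norm-minimizing surface with no closed component of positive genus.*
2. *If $H_1(\partial N;\mathbb Q)\to H_1(N;\mathbb Q)$ is onto, then $\bar t_N=x_N$. This includes the exterior of any nonempty link or graph in a rational homology sphere, irreducible or not.*
3. *If $N$ is closed and irreducible and $\phi\neq0$, then $\bar t_N(\phi)\ge x_N(\phi)+1$. Equality holds if and only if $\phi$ has a connected norm-minimizing surface.*

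Section 6 shows that $\bar t_N-x_N$ is unbounded on primitive classes of closed irreducible manifolds. It also shows that the minimum in Theorem A need not be attained by any norm-minimizing surface.

The lower bound in Theorem A comes from a stronger statement about splittings. A *$G$-tree* will mean a simplicial tree on which $G$ acts without inversions and with finitely generated edge stabilizers $G_e$. An oriented edge $e$ defines a homomorphism $\phi_e\colon G\to\mathbb Z$. Its value on $g$ is the signed number of translates of $e$ on a path from any vertex $v$ to $gv$. For a finitely generated group $H$, put
$$\bar b(H)=\max\{b_1(H;\mathbb Q)-1,0\},\qquad \bar r(H)=\max\{\operatorname{rank}H-1,0\}.$$
Thus $\bar b(H)\le\bar r(H)$.

**Theorem B.** *Let $G=\pi_1N$ and let $T$ be a $G$-tree. Choose one oriented edge $e$ from each orbit of edges. There are pairwise disjoint, properly embedded, oriented surfaces $S_e\subset N$, all but finitely many empty, such that $S_e$ is dual to $\phi_e$ and $c(S_e)\le\bar b(G_e)$.*

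Our last theorem concerns an arbitrary finitely presented group $G$. A finite presentation $P$ is *good* if each generator $y$ occurs $\sharp(y)\ge2$ times in the relators, which need not be reduced words. Following [FSW], let $\bar t_G(\phi)$ be the minimum, over good presentations, of
$$t_P(\phi)=\sum_y(\sharp(y)/2-1)\,|\phi(y)|.$$
Let $s_G(\phi)$ be the minimum of $\sum_e|k_e|\,\bar r(G_e)$ over all $G$-trees with finite quotient and all expressions $\phi=\sum_ek_e\phi_e$ with $k_e\in\mathbb Z$. The sums run over orbits of edges.

**Theorem C.** *Let $X$ be a finite connected 2-complex with empty boundary, and let $G=\pi_1X$. Then $\bar t_X=\bar t_G=s_G$.*

The first equality is Conjecture 4.9 of [FSW].

### Method

To prove Theorem B, we choose a surface dual to the tree and show that its part dual to $e$ minimizes $\chi_-$ in the cover corresponding to $G_e$. If it does not, we move a better surface down to $N$ through a tower of double covers. This may enlarge an edge group, but it does not increase its first Betti number.

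Towers of double covers go back to Shapiro and Whitehead [SW], following Papakyriakopoulos. For their use in controlling mod 2 homology, see [ACS, GS]. We enlarge edge groups by the folds of Stallings and Bestvina–Feighn [BF]. Enlarging edge groups to reach an optimal splitting is also the strategy of [JKS] in the $L^2$ setting.

## 2. Conventions and quoted results

We work in the PL category. Surfaces are orientable and may be disconnected or empty. They are compact unless they arise as covering spaces. We write $|S|$ for the number of components of $S$. We use two elementary facts.

**(E1)** Surgery, which replaces an annulus in the interior of a surface by two discs, does not increase $\chi_-$.

**(E2)** If a surface is cut along disjoint circles in its interior and no resulting piece is a disc, then its $\chi_-$ is the sum of the $\chi_-$ of the pieces.

We use classical 3-manifold topology and Bass–Serre theory freely. In particular, if a finitely generated group is the fundamental group of a finite graph of groups with finitely generated edge groups, then the vertex groups are finitely generated. We also need three theorems.

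**(G) Gabai** [Ga, Corollary 6.18]. *Let $M$ be a compact oriented 3-manifold and $\alpha\in H_2(M;\mathbb Z)$. Suppose a map from a closed oriented surface $\Sigma$ represents $n\alpha$, where $n\ge1$. Then $\alpha$ is represented by a closed embedded surface $F$ with $n\chi_-(F)\le\chi_-(\Sigma)$.*

**(M) McCullough's relative version of Scott's core theorem** [Mc]. *Let $M$ be a connected 3-manifold with finitely generated fundamental group, and let $C\subset\partial M$ be a compact subsurface. There is a compact connected 3-dimensional submanifold $K\subset M$ such that $K\cap\partial M=C$ and $\pi_1K\to\pi_1M$ is an isomorphism.*

**(S) Scott** [Sc]. *Let $R\to S$ be a covering of a compact surface, and let $P\subset R$ be a compact subsurface. There is a finite covering $\hat S\to S$, of the same degree $n\geq1$ over every component, such that $P\to S$ lifts to an embedding in $\hat S$.*

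For connected $P$ and $S$, statement (S) is the geometric form of subgroup separability for surface groups. The general case follows by taking disjoint unions and adding trivial sheets.

## 3. Taut pairs and towers

A *pair* $(W,S)$ consists of an oriented 3-manifold $W$ and a compact subsurface $S\subset\partial W$, such that no component of $\partial S$ is null-homotopic in $W$. We allow $W$ to be noncompact or disconnected, and give $S$ the boundary orientation.

A *thickening* of $S$ is a compact 3-dimensional submanifold $U\subset W$ with $U\cap\partial W=S$. Put
$$\partial_+U=\overline{\partial U\setminus S}.$$
This is a properly embedded surface with boundary $\partial S$, so it has no disc components. Suitably oriented, it is homologous to $S$ relative to $\partial S$. The pair is *taut* if $\chi_-(\partial_+U)\ge\chi_-(S)$ for every thickening $U$.

**Lemma 2.** *Let $(W,S)$ be taut. Suppose a map $(\Sigma,\partial\Sigma)\to(W,\partial S)$ from a compact oriented surface represents $n[S]\in H_2(W,\partial S)$, where $n\ge1$. Then $\chi_-(\Sigma)\ge n\chi_-(S)$.*

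*Proof.* Replace $W$ by a compact submanifold containing $S$, the image of $\Sigma$, and a homology between $\Sigma$ and $nS$. The new pair is still taut.

Let $A\subset\partial W$ be a union of annuli forming an outer collar of $\partial S$. Double $W$ along $A$ to obtain $D=W\cup_AW^*$. The double $DS$ is a union of components of $\partial D$, and the double of $\Sigma$ represents $n[DS]$. By (G), there is a closed embedded surface $F\subset\operatorname{int}D$ homologous to $DS$, with $n\chi_-(F)\le2\chi_-(\Sigma)$.

Choose a simplicial 3-chain with boundary $DS-F$. Its multiplicity is locally constant off $F$ and jumps by one across $F$. It equals $1$ along $DS$ and $0$ along the rest of $\partial D$. Let $B$ be the closure of the set where the multiplicity is positive. Then $B\cap\partial D=DS$, and the frontier $F_0$ of $B$ is a union of components of $F$.

Make $F_0$ transverse to $A$. Surger it along innermost discs in $A$, modifying $B$ accordingly, until every circle of $F_0\cap A$ is a core of $A$. These cores are homotopically nontrivial in $W$ and in $W^*$. Hence cutting $F_0$ along them produces no discs. By (E1) and (E2), after interchanging $W$ and $W^*$ if necessary,
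$$n\chi_-(F_0\cap W)\le\chi_-(\Sigma).$$

The manifold $B\cap W$ meets $\partial W$ in $S$ together with the annuli $B\cap A$. Push these annuli into the interior, keeping $\partial S$ fixed. This gives a thickening $U$ with $\partial_+U\cong(F_0\cap W)\cup(B\cap A)$. Tautness and (E2) give
$$\chi_-(S)\le\chi_-(\partial_+U)=\chi_-(F_0\cap W).\qquad\square$$

When a lift of $S$ to a covering space has been chosen, we also call it $S$.

**Lemma 3.** *Let $(V,S)$ be a pair, let $p\colon\hat V\to V$ be a double cover with a chosen lift of $S$, and let $U\subset\hat V$ be a thickening of $S$. There is a thickening $U^*\subset\hat V$ of $S$ such that:*

1. *$p$ is injective on $U^*$;*
2. *$\chi_-(\partial_+U^*)\le\chi_-(\partial_+U)$;*
3. *if a covering of $\hat V$ has a section over $U$, then it has a section over $U^*$ with the same restriction to $S$.*

*Proof.* Let $\tau$ be the deck involution and put $F=\partial_+U$. Since $S\cap\tau S=\emptyset$, the set $U\cap\tau U$ lies in the interior of $\hat V$. After a small isotopy, $F$ and $\tau F$ meet transversely in circles.

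None of these circles is $\tau$-invariant. Indeed, $\tau$ preserves the orientation of $\hat V$ and interchanges the oriented surfaces $F$ and $\tau F$. It therefore reverses the induced orientation of their intersection. On an invariant circle it would have a fixed point.

Suppose an intersection circle bounds a disc in either surface. By symmetry and an innermost choice, there is a disc $\Delta\subset\tau F$ with $\Delta\cap F=\partial\Delta$. Then
$$\Delta\cap\tau\Delta=\partial\Delta\cap\tau\partial\Delta=\emptyset.$$
Surger $F$ along $\Delta$, inside a neighbourhood disjoint from its own translate. This either attaches a 2-handle to $U$ or removes a neighbourhood of a disc from $U$. It does not increase $\chi_-(F)$, and it lowers $|F\cap\tau F|$ by two. Repeat until no intersection circle bounds a disc in either surface.

Now let $U^*$ be $\overline{U\setminus\tau U}$, with its corners along $F\cap\tau F$ rounded inwards. It is a thickening of $S$ disjoint from $\tau U^*$, which proves (1).

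The surface $\partial_+U^*$ is assembled from $\overline{F\setminus\tau U}$ and $\tau F\cap U$. The latter is homeomorphic to $F\cap\tau U$. Thus $\partial_+U^*$ and $F$ are assembled from the same pieces, none of which is a disc. Now (E2) gives (2).

We changed $U$ only by isotopy relative to $S$, by attaching 2-handles, and by passing to subsets. A section of a covering extends over a 2-handle, because the handle is simply connected and its attaching region is connected. This proves (3). $\square$

**Proposition 4.** *Let $(W,S)$ be a pair with $W$ compact. Let $U_0$ be a thickening of a lift of $S$ in a covering space of $W$. Suppose every component of $U_0$ meets $S$, and $\chi_-(\partial_+U_0)<\chi_-(S)$. Then the projection $U_0\to W$ factors as*
$$U_0\xrightarrow{\ h\ }V\xrightarrow{\ \rho\ }W,$$
*where $V$ is a compact 3-manifold containing $S$, both maps are the identity on $S$, and the following hold.*

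1. *The mapping cylinder $C_h$ satisfies $H_i(C_h,U_0;\mathbb F_2)=0$ for $i=0,1$.*
2. *Let $W'\to W$ be a covering and $\rho'\colon V\to W'$ a lift of $\rho$. There is a thickening $U\subset W$ of $S$ with $\chi_-(\partial_+U)<\chi_-(S)$, whose inclusion has a lift to $W'$ agreeing with $\rho'$ on $S$.*

*Proof.* Triangulate so that $S$ is a subcomplex and the projection $h_0\colon U_0\to W$ is simplicial. Let $V_0$ be a regular neighbourhood of $h_0(U_0)$.

Suppose we have constructed $h_j\colon(U_0,S)\to(V_j,S)$, where $V_j$ is a regular neighbourhood of $h_j(U_0)$. Stop if
$$H_1(U_0,S;\mathbb F_2)\to H_1(V_j,S;\mathbb F_2)$$
is onto. Otherwise choose a nonzero $u\in H^1(V_j,S;\mathbb F_2)$ with $h_j^*u=0$. This class determines a double cover $\hat V_j\to V_j$ together with a lift of $S$. The map $h_j$ has a lift $h_{j+1}$ extending that lift of $S$. Let $V_{j+1}\subset\hat V_j$ be a regular neighbourhood of $h_{j+1}(U_0)$.

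Give $h_{j+1}(U_0)$ the triangulation lifted from $h_j(U_0)$. The simplicial surjection $h_{j+1}(U_0)\to h_j(U_0)$ is not injective. Otherwise its inverse would be a section extending the lift of $S$, which would force $u=0$. So the number of simplices in the image increases at each step. It is bounded by the number of simplices of $U_0$, and therefore the process stops, say at $V=V_m$ and $h=h_m$.

Every component of $V$ meets $h(U_0)$, which gives (1) for $i=0$. For $i=1$, use the exact sequence of the triple $(C_h,U_0,S)$, the stopping condition, and $H_0(U_0,S)=0$.

For (2), note that each $(V_j,S)$ is a pair, since it maps to $(W,S)$. The restriction of $h$ to $\partial_+U_0$ represents $[S]\in H_2(V,\partial S)$. By Lemma 2, $(V,S)$ is not taut. Thus $V_m$ contains a thickening $U$ with $\chi_-(\partial_+U)<\chi_-(S)$, and $\rho'$ lifts its map to $W$.

We now descend the tower. A thickening in $V_{j+1}$ is also a thickening in $\hat V_j$. Apply Lemma 3 and project to $V_j$. This gives a thickening in $V_j$ without increasing $\chi_-(\partial_+U)$. By Lemma 3(3), applied to the pullback of $W'$, its map to $W$ still has a lift agreeing with $\rho'$ on $S$. After $m$ steps we obtain the required thickening in $V_0\subset W$. $\square$

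## 4. Proof of Theorem B

Until §4.6, assume that **$N$ is irreducible and $\partial N$ is incompressible or empty.** Let $\tilde N$ be the universal cover of $N$. An oriented edge $e$ runs from $e^-$ to $e^+$, and $\bar e$ denotes its reverse.

### 4.1. Surfaces labelled by a tree

Let $S\subset N$ be a properly embedded surface with preimage $\tilde S\subset\tilde N$. A *sheet* is a component of $\tilde S$. A *region* is the closure of a component of $\tilde N\setminus\tilde S$.

A *$T$-surface* is such a surface together with a $G$-equivariant labelling of the regions by vertices of $T$, satisfying two conditions:

* regions on opposite sides of a sheet have adjacent labels;
* no component of $\partial S$ is null-homotopic in $N$.

Such surfaces exist. Take an equivariant map $\tilde N\to T$ transverse to the midpoints of the edges. The preimage of the midpoints gives a labelled surface satisfying the first condition. A null-homotopic boundary curve bounds a disc in $\partial N$. Cap off an innermost such curve and push the cap into the interior. The labelling extends over this move, and repeating it gives the second condition.

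Each sheet is labelled by the edge joining the labels on its two sides. Let $\tilde S_e=\tilde S_{\bar e}$ be the union of the sheets labelled $e$, and put $S_e=\tilde S_e/G_e$. This projects homeomorphically onto a union of components of $S$. As $e$ runs over orbit representatives, $S$ is the disjoint union of the $S_e$.

A transverse path in $\tilde N$ determines an edge path in $T$. It follows that $S_e$, cooriented from $e^-$ to $e^+$, is dual to $\phi_e$.

Let $\tilde W_v$ be the union of the regions labelled $v$. Let $T_e$ be the component of $T\setminus\operatorname{int}e$ containing $e^+$. Define
$$W_v=\tilde W_v/G_v,\qquad W_e=\tilde W_{e^+}/G_e,\qquad X_e=\Big(\bigcup_{v\in T_e}\tilde W_v\Big)\Big/G_e,\qquad N_e=\tilde N/G_e.$$
The manifold $W_v$ is compact, since it is a union of components of $N$ cut along $S$. The map $W_e\to W_{e^+}$ is a covering to which $S_e$ lifts. Moreover,
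$$W_e\subset X_e,\qquad N_e=X_e\cup_{S_e}X_{\bar e},$$
and both $(W_e,S_e)$ and $(X_e,S_e)$ are pairs.

### 4.2. A minimal choice

Suppose $G_e\le H\le G_{e^+}$, with $H$ finitely generated. For all $g\in G$ and $a\in H$, identify the edges $ge$ and $gae$. They share their terminal vertex, so each identification is a fold, and the quotient is a $G$-tree $T'$.

The map $T\to T'$ induces a bijection on orbits of oriented edges and preserves all the associated homomorphisms $G\to\mathbb Z$. The image of $e$ has stabilizer $H$, and the stabilizers of edges in the other orbits are unchanged. Call the fold *admissible* if $b_1(H;\mathbb Q)\le b_1(G_e;\mathbb Q)$.

It suffices to prove Theorem B for some tree obtained from $T$ by finitely many admissible folds. Among all such trees, and all surfaces labelled by them as in §4.1, choose one minimizing
$$(\chi_-(S),|S|)$$
lexicographically. Rename this tree $T$. We will show that $c(S_e)\le\bar b(G_e)$ for every $e$.

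**Claim 1.** *(a) No component of $S$ is a disc or a sphere, and every component is $\pi_1$-injective. (b) No region has nonempty frontier contained in a single $\tilde S_e$.*

*Proof.* (a) Discs are excluded by the condition on $\partial S$. A sphere component bounds a ball. Give every lift of this ball the label found just outside it, and erase the components of $S$ in the ball. This contradicts minimality.

If some component is not $\pi_1$-injective, the loop theorem gives a compressing disc whose interior misses $S$. Compress along it, giving each lift of the 2-handle the label found across its attaching annulus. The result is a $T$-surface with the same boundary, so it has no disc components. Either $\chi_-$ has decreased, or a torus has become a sphere with $(\chi_-(S),|S|)$ unchanged. Both are impossible, by minimality and the preceding paragraph.

(b) All neighbours of such a region have the same label. None of them is a translate of the region, since the translating element would invert $e$. Give every translate of the region the common label of its neighbours, and erase its frontier. This deletes components of $S$, contradicting minimality. $\square$

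### 4.3. Local tautness

**Claim 2.** *For every oriented edge $e$, the pair $(W_e,S_e)$ is taut.*

*Proof.* Suppose not, and put $v=e^+$. Choose a thickening $U_0\subset W_e$ with $\chi_-(\partial_+U_0)<\chi_-(S_e)$. Discard its components that miss $S_e$. Apply Proposition 4 to the covering $W_e\to W_v$, obtaining
$$U_0\xrightarrow{h}V\xrightarrow{\rho}W_v\subset\tilde N/G_v.$$

Form $Z=N_e\cup_{U_0}C_h$. By Proposition 4(1) and excision, $Z$ is connected and $H_1(N_e;\mathbb F_2)\to H_1(Z;\mathbb F_2)$ is onto. The group $\pi_1Z$ is finitely generated, since $G_e$ is finitely generated and $C_h$ is compact.

The covering $N_e\to\tilde N/G_v$ and the map $\rho$ together define a map $Z\to\tilde N/G_v$. Let $H\le G_v$ be the image of $\pi_1Z$. Then $H$ is finitely generated and contains $G_e$, and
$$H_1(G_e;\mathbb F_2)\to H_1(H;\mathbb F_2)$$
is onto. The cokernel of the corresponding map on integral homology is finitely generated and vanishes modulo 2, so it is finite. Hence $b_1(H;\mathbb Q)\le b_1(G_e;\mathbb Q)$, and $H$ defines an admissible fold $T\to T'$.

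The map $Z\to\tilde N/G_v$ has a lift to $\tilde N/H$ extending the natural covering $N_e\to\tilde N/H$. In particular, $\rho$ lifts to $\tilde W_v/H$, extending the natural lift of $S_e$. Proposition 4(2) gives a thickening $U\subset W_v$ with
$$\chi_-(\partial_+U)<\chi_-(S_e),$$
together with a lift of $U$ to $\tilde W_v/H$ extending that lift of $S_e$.

Let $\tilde U\subset\tilde W_v$ be the preimage of this lift of $U$. It is $H$-invariant and meets $\tilde S$ exactly in $H\tilde S_e$. Its translates $g\tilde U$, for $gH\in G/H$, are pairwise disjoint. Indeed, for $g\in G_v\setminus H$ we have $g\tilde U\cap\tilde U=\emptyset$ because the lift of $U$ projects injectively to $W_v$. For $g\notin G_v$, an intersection point would lie on a sheet whose label belongs to the orbit of $e$ with both orientations. This is impossible because there are no inversions.

Push all labels forward to $T'$, and let $e'$ be the image of $e$. All sheets of $H\tilde S_e$ now have label $e'$. Change the label on each $g\tilde U$ from $g(e')^+$ to $g(e')^-$. The two sides of each sheet over $S_e$ then have the same label, and we erase these sheets. The result is a labelling that makes
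$$(S\setminus S_e)\cup\partial_+U\subset N$$
a $T'$-surface. It has smaller $\chi_-$ than $S$, a contradiction. $\square$

### 4.4. Global tautness

**Claim 3.** *For every oriented edge $e$, the pair $(X_e,S_e)$ is taut.*

*Proof.* Let $R\subset X_e$ be the image of all sheets labelled by edges of $T_e$. It is a locally finite, properly embedded surface disjoint from $S_e$. Each of its components covers a component of $S$, and so maps $\pi_1$-injectively to $N$.

Suppose there is a thickening $U\subset X_e$ such that $F=\partial_+U$ satisfies $\chi_-(F)<\chi_-(S_e)$. Among those with $F$ transverse to $R$, choose one minimizing $(|F\cap R|,|U\cap R|)$ lexicographically.

Since $U$ misses $\partial R$, the intersection $F\cap R$ consists of circles. None bounds a disc in $R$, since surgery along an innermost disc would contradict minimality by (E1). Thus every circle of $F\cap R$ is homotopically nontrivial in $N$. Consequently no disc pieces occur in the cutting and pasting below.

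If $U\cap R=\emptyset$, then $U\cap W_e$ is a union of components of $U$, and it contradicts Claim 2. Otherwise choose an edge $d$ of $T_e$, as far from $e$ as possible, such that $U$ meets the image of $\tilde S_d$. This is possible because $U$ is compact. Orient $d$ away from $e$, and put $L=G_e\cap G_d$.

An element of $G_e$ fixing $d^+$ also fixes $d$. Hence the image of $\tilde W_{d^+}$ in $X_e$ is the submanifold $Y=\tilde W_{d^+}/L$, which covers $W_d$. By the choice of $d$, the manifold $U$ meets the frontier of $Y$ only in $\tilde S_d/L$. So $Q=U\cap Y$ is a compact 3-manifold with $\partial Q=P\cup P'$, where
$$P=U\cap(\tilde S_d/L)\neq\emptyset,\qquad P'=F\cap Y.$$

By (S), the map $P\to S_d$ lifts to an embedding in a finite cover $\hat S\to S_d$ of constant degree $n$. Form
$$\Sigma=(\hat S\setminus\operatorname{int}P)\cup_{\partial P}P'.$$
This surface maps to $W_d$. Suitably oriented, it represents $n[S_d]\in H_2(W_d,\partial S_d)$, because it differs from $\hat S$ by the boundary of the image of $Q$. Claim 2, Lemma 2 and (E2) give
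$$n\chi_-(S_d)\le\chi_-(\Sigma)=n\chi_-(S_d)-\chi_-(P)+\chi_-(P').$$
Therefore $\chi_-(P)\le\chi_-(P')$.

Remove a small neighbourhood of $Q$ from $U$. The result is a thickening $U'$, and $\partial_+U'$ is obtained from $F$ by replacing $P'$ with a parallel copy of $P$. By (E2), $\chi_-(\partial_+U')\le\chi_-(F)$. No new intersection circles with $R$ have been created, and $U'\cap R=(U\cap R)\setminus P$. This contradicts the choice of $U$. $\square$

### 4.5. Counting closed components

Fix $e$. We may assume $S_e\ne\emptyset$. Then $G_e$ is nontrivial by Claim 1(a). Let $k$ be the number of closed components of $S_e$.

**Claim 4.** *No component of $X_e$ or $X_{\bar e}$ is compact. Consequently the closed components of $S_e$ are linearly independent in $H_2(N_e;\mathbb Q)$.*

*Proof.* Suppose $B$ is a compact component. The labels of the regions over $B$ lie at bounded distance from $e$. Choose such a region whose label $v$ is farthest from $e$. Every sheet in its frontier is labelled by the edge at $v$ leading towards $e$, which is $e$ itself if $v$ is an endpoint of $e$. Indeed, crossing any other sheet would lead to a region over $B$ with a more distant label. This contradicts Claim 1(b).

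A finite 3-chain in $N_e$ with boundary supported on $S_e$ has constant multiplicity on each component of $X_e$ and of $X_{\bar e}$. These components are noncompact, so all the multiplicities vanish. This proves independence. $\square$

The surface $S_e$ decomposes $\pi_1N_e=G_e$ as a finite graph of groups with finitely generated edge groups. Hence the components of $X_e$ and $X_{\bar e}$ have finitely generated fundamental groups. Apply (M) to each component, relative to the part of $S_e$ that it contains. We obtain thickenings $U_1\subset X_e$ and $U_2\subset X_{\bar e}$ of $S_e$. By van Kampen's theorem, $K=U_1\cup U_2$ is a compact connected submanifold of $N_e$ whose inclusion is an isomorphism on fundamental groups.

By the sphere theorem, $\pi_2N_e=0$. So any sphere component of $\partial_+U_i$ bounds a compact contractible submanifold of $N_e$. That submanifold cannot contain $K$, since $G_e\ne1$. We may therefore add it to $U_i$ without changing $\pi_1K$.

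After doing this, neither $\partial_+U_1$ nor $\partial_+U_2$ has a sphere or disc component. Since $\partial K=\partial_+U_1\cup_{\partial S_e}\partial_+U_2$, Claim 3 gives
$$-\chi(K)=-\tfrac12\chi(\partial K)=\tfrac12\big(\chi_-(\partial_+U_1)+\chi_-(\partial_+U_2)\big)\ge\chi_-(S_e).$$
Claim 4 gives $b_2(K)\ge k$. It also shows that $N_e$ is noncompact, so $b_3(K)=0$. Therefore
$$b_1(G_e)-1=b_1(K)-1=-\chi(K)+b_2(K)\ge\chi_-(S_e)+k=c(S_e).$$
This proves Theorem B when $N$ is irreducible with incompressible or empty boundary.

### 4.6. Arbitrary $N$

Choose a finite disjoint system $\mathcal D$ of spheres and properly embedded discs in $N$ with the following property. Cutting along $\mathcal D$ and capping spherical boundary components with balls gives irreducible manifolds $N_1,\dots,N_m$ with incompressible or empty boundary. Then
$$G=G_1*\dots*G_m*\Phi,$$
where $G_i=\pi_1N_i$ and $\Phi$ is free.

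For each chosen edge $e$, let $E_{i,e}$ be a set of representatives for the $G_i$-orbits in $Ge$. These orbits correspond to the double cosets in $G_i\backslash G/G_e$. By the Kurosh subgroup theorem, $G_e$ is the free product of a free group and conjugates of the groups $G_i\cap G_d$, for $1\le i\le m$ and $d\in E_{i,e}$. These groups are therefore finitely generated, and
$$\sum_i\sum_{d\in E_{i,e}}\bar b(G_i\cap G_d)\le\bar b(G_e).$$

In particular, $T$ is a $G_i$-tree. Apply the case already proved to each $N_i$. Isotope the resulting disjoint surfaces off the capping balls and off the boundary discs left by cutting. They then lie in $N\setminus\mathcal D$.

Let $S'_e$ be the union of the surfaces indexed by the sets $E_{i,e}$, for $1\le i\le m$. The displayed inequality gives $c(S'_e)\le\bar b(G_e)$. The class dual to $S'_e$ agrees with $\phi_e$ on each $G_i$. By Mayer–Vietoris, their difference is dual to an integral combination of components of $\mathcal D$.

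Add suitably oriented, disjoint parallel copies of these spheres and discs to $S'_e$. This gives a surface $S_e$ dual to $\phi_e$ with the same value of $c$. Since $G$ is finitely generated, only finitely many $\phi_e$ are nonzero, so only finitely many copies are needed in total. This completes the proof of Theorem B. $\square$

## 5. Proofs of Theorems C and A

*Proof of Theorem C.* The inequality $\bar t_X\le\bar t_G$ is [FSW, Lemma 4.6], and is obtained by using presentation complexes. We prove $s_G\le\bar t_X$ and $\bar t_G\le s_G$.

Let $Y$ be a finite 2-complex with fundamental group $G$. Let $\Gamma\subset Y$ be a cooriented bicollared graph dual to $\phi$, with components $\Gamma_j$. The tree dual to its preimage in the universal cover has one edge orbit $Ge_j$ for each $\Gamma_j$, and $\phi=\sum_j\phi_{e_j}$. The group $G_{e_j}$ is a quotient of $\pi_1\Gamma_j$, so $\bar r(G_{e_j})\le\chi_-(\Gamma_j)$. Hence $s_G(\phi)\le\bar t_X(\phi)$.

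Now choose $T$ and $(k_e)$ realizing $s_G(\phi)$. For this $T$, choose the minimizing coefficients so that as many $k_e$ as possible vanish. We claim that the edges with $k_e=0$ contain a spanning tree of $T/G$.

Suppose not. Then there is a nonempty proper set $A$ of vertices of $T/G$ such that $k_e\ne0$ for every edge joining $A$ to its complement. Put $\delta_e=1_A(e^+)-1_A(e^-)$. Then $\sum_e\delta_e\phi_e=0$. The function
$$u\longmapsto\sum_e|k_e+u\delta_e|\,\bar r(G_e)$$
is continuous and nonnegative on $\mathbb R$. It is affine on each interval complementary to the nonempty finite set of integers $\{-k_e/\delta_e:\delta_e\ne0\}$. It therefore attains its minimum at one of these integers $u$. The coefficients $k_e+u\delta_e$ also realize $s_G(\phi)$, and more of them vanish. This contradiction proves the claim.

Write down the standard presentation of the graph of groups with respect to this spanning tree. Its generators consist of finitely many generators of the vertex groups, on which $\phi$ vanishes, and one stable letter $y_e$ for each edge outside the spanning tree. We have $|\phi(y_e)|=|k_e|$.

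The letter $y_e$ occurs only in relators of the form $y_ewy_e^{-1}w'$, where $w$ and $w'$ are words in the vertex generators. There is one such relator for each element of a minimal-size generating set of $G_e$. If $G_e$ is trivial, include the single relator $y_ey_e^{-1}$. In either case $\sharp(y_e)/2-1=\bar r(G_e)$.

Since $G$ is finitely presented, finitely many of the remaining relators suffice. Add the relator $aa^{-1}$ for each vertex generator $a$. The resulting presentation $P$ is good, and
$$t_P(\phi)=\sum_e|k_e|\,\bar r(G_e)=s_G(\phi).\qquad\square$$

*Proof of Theorem A.* Put $G=\pi_1N$. By Theorem C, $\bar t_N(\phi)=s_G(\phi)$.

Let $S$ be a surface dual to $\phi$. Its dual tree has one edge orbit for each component $S_i$. The corresponding stabilizer is a quotient of $\pi_1S_i$, which has rank $b_1(S_i)$. Hence $s_G(\phi)\le c(S)$.

Conversely, let $T$ and $(k_e)$ realize $s_G(\phi)$, and take the disjoint surfaces $S_e$ given by Theorem B. Let $S$ consist of $|k_e|$ parallel copies of each $S_e$, oriented according to the sign of $k_e$. Then $S$ is embedded and dual to $\phi$, and
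$$c(S)\le\sum_e|k_e|\,\bar b(G_e)\le s_G(\phi).\qquad\square$$

*Proof of Corollary 1.* Part (1) is immediate from Theorem A.

For (2), the class dual to a closed surface vanishes on $H_1(\partial N;\mathbb Q)$, and is therefore zero. So closed components can be discarded from a norm-minimizing surface, and (1) applies.

For (3), spheres are null-homologous and can be discarded. A closed surface without sphere components satisfies $c(S)=\chi_-(S)+|S|$, and the statement follows from Theorem A. $\square$

## 6. Examples

**Example 5 (the gap is unbounded).** *For each $k\ge1$ there are a closed irreducible $N$ and a primitive $\phi$ with $x_N(\phi)=0$ and $\bar t_N(\phi)=k$.*

Let $L_1\cup\dots\cup L_{2k}\subset S^3$ be a linear chain of unknots in which consecutive components form Hopf links. Its exterior $M$ is irreducible, with incompressible boundary tori $\Theta_1,\dots,\Theta_{2k}$. Hence the double $N$ of $M$ is irreducible.

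Let $\phi$ be dual to $\Theta_1\cup\Theta_3\cup\dots\cup\Theta_{2k-1}$. Then $x_N(\phi)=0$ and $\bar t_N(\phi)\le k$. A loop meeting $\partial M$ only once in $\Theta_1$ and once in $\Theta_2$ shows that $\phi$ is primitive.

Consider the form $\omega(\alpha,\beta)=\langle\alpha\cup\beta\cup\phi,[N]\rangle$ on $H^1(N;\mathbb Q)$. Let $\alpha_i$ be linking number with $L_i$, pulled back by the retraction $N\to M$. Evaluating on the tori gives $\omega(\alpha_i,\alpha_j)=\pm1$ if $|i-j|=1$, and $0$ otherwise. This $2k\times2k$ matrix is nonsingular.

For any surface $S$ dual to $\phi$, the form $\omega$ factors through $H^1(S;\mathbb Q)$. Hence $c(S)\ge b_1(S)/2\ge k$, and Theorem A gives $\bar t_N(\phi)=k$.

**Example 6 (norm-minimizing surfaces do not suffice).** Let $k\ge4$. By Myers [My], a genus two handlebody contains a $k$-component link whose exterior $M$ is irreducible, boundary-irreducible, atoroidal and anannular. Write $\partial M=F\cup\Theta_1\cup\dots\cup\Theta_k$, where $F$ has genus two. Let $N$ be the double of $M$, and let $\phi$ be dual to $F$.

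Since $F$ is homologous to the union of the $k$ tori, $x_N(\phi)=0$. The classes $[\Theta_i]$ are linearly independent in $H_2(N)$. Every incompressible torus in $N$ is isotopic to some $\Theta_i$, and compressible tori are null-homologous. So every norm-minimizing surface for $\phi$ contains at least $k$ tori.

Every other dual surface has a component of genus at least two, and so has $c\ge3$. Since $c(F)=3$, Theorem A gives $\bar t_N(\phi)=3$. The best upper bound given by the statement of [FSW, Proposition 2.1] is $k$.

## References

[ACS] I. Agol, M. Culler and P. B. Shalen, *Singular surfaces, mod 2 homology, and hyperbolic volume, I*, Trans. Amer. Math. Soc. 362 (2010); arXiv:math/0506396.

[BF] M. Bestvina and M. Feighn, *Bounding the complexity of simplicial group actions on trees*, Invent. Math. 103 (1991), 449–469.

[FL] S. Friedl and W. Lück, *$L^2$-Euler characteristics and the Thurston norm*, Proc. London Math. Soc. 118 (2019), 857–900.

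[FSW] S. Friedl, D. S. Silver and S. G. Williams, *The Turaev and Thurston norms*, Pacific J. Math. 284 (2016); arXiv:1412.2406. Numbering refers to the arXiv version.

[FSW2] S. Friedl, D. S. Silver and S. G. Williams, *Splittings of knot groups*, Math. Ann. 362 (2015); arXiv:1308.6497.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983), 445–503.

[GS] R. K. Guzman and P. B. Shalen, *Actualizing subgroups of 3-manifold groups in homologically small submanifolds*, arXiv:2502.07122.

[JKS] A. Jaikin-Zapirain, M. Kudlinska and P. Sánchez-Peralta, *Thurston norm, polytopes and splitting complexity*, arXiv:2606.31774.

[Mc] D. McCullough, *Compact submanifolds of 3-manifolds with boundary*, Quart. J. Math. Oxford 37 (1986), 299–307.

[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993), 115–127.

[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978), 555–565; correction, ibid. 32 (1985), 217–220.

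[SW] A. Shapiro and J. H. C. Whitehead, *A proof and extension of Dehn's lemma*, Bull. Amer. Math. Soc. 64 (1958), 174–178.

[Th] W. P. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99–130.

[Tu] V. Turaev, *A norm for the cohomology of 2-complexes*, Algebr. Geom. Topol. 2 (2002), 137–155.
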